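\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{observation}[equation]{Observation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vx}{\bm{x}}
\newcommand{\va}{\bm{a}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vzero}{\bm{0}}
\newcommand{\valpha}{\bm{\alpha}}
\newcommand{\vbeta}{\bm{\beta}}
\newcommand{\vzeta}{\bm{\zeta}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Low Degree Factors of Constant Depth Circuits\\ from One Univariate Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every constant $d$, the irreducible factors of degree at most $d$ of a constant depth circuit over $\Q$, and their multiplicities, can be found deterministically in subexponential time. For sparse polynomials, quasipolynomial time suffices. We give a short proof of these theorems of Kumar, Ramanathan and Saptharishi \cite{KRS24}.

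We restrict the input to a single line, factor the resulting univariate polynomial, and read the coefficients of each low degree factor from the digits of an integer. The reduction uses no Hensel lifting, resultants, Hilbert irreducibility or multivariate factoring subroutine. The only algorithms we import are univariate factorization \cite{LLL82} and, for the first theorem, identity testing for constant depth circuits \cite{LST21}.
\end{abstract}

\section{Introduction}

Polynomials given by algebraic circuits can be factored in randomized time polynomial in their size and degree \cite{Kal89,KT90}. Removing the randomness is equivalent to derandomizing polynomial identity testing (PIT) \cite{SV10,KSS15}. For a restricted class of circuits this equivalence is not automatic, since the identities that a factoring algorithm tests may lie outside the class. Thus the subexponential time PIT algorithm of Limaye, Srinivasan \& Tavenas \cite{LST21} for constant depth circuits did not by itself yield a factoring algorithm.

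Kumar, Ramanathan \& Saptharishi \cite{KRS24} showed how to find the \emph{constant degree} factors of such circuits. They prove that the resultant of a factor and its cofactor has a small constant depth circuit, use a hitting set to keep the two coprime on a line, and recover the factor by Hensel lifting. Repeated factors are handled by running this procedure on derivatives of the input.

The simplest earlier proof that we know, and the closest to ours, is due to Dutta, Sinhababu \& Thierauf \cite{DST24}. They compute polynomially many candidates and prune them by divisibility tests. To obtain the candidates, they make the input monic, derandomize an effective Hilbert irreducibility theorem for low degree polynomials, and call Kaltofen's algorithm for factoring trivariate polynomials. For sparse inputs, both \cite{KRS24} and \cite{DST24} also invoke the quasipolynomial time algorithms of Forbes \cite{For15}.

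Later works obtain more general results with more machinery. Following \cite{KRSV24}, Bhattacharjee et al.\ \cite{BKRSS25,BKRRSS25,BKRRSS26} compute \emph{all} factors of a constant depth circuit in subexponential time. The latest of these proofs combines constant depth circuits for power series roots \cite{BKRRSS25} and for resultants \cite{AW24} with a criterion for recombining the roots. For sparse inputs, Bhattacharjee, Kothary, Rai \& Saraf \cite{BKRS26} build on \cite{BSV20,CS26} to list candidates for all factors of bounded individual degree. Together with Forbes' test, this gives another proof of the sparse case of \cite{KRS24}.

The point of this paper is that, for low degree factors, the projection need not preserve irreducibility or coprimality. It only has to keep the input nonzero and be injective on the possible factors. One explicit line does both.

\subsection{Our Results}

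We reprove the two main theorems of \cite{KRS24}. Factors are output as lists of coefficients, up to nonzero scalars.

\begin{theorem}[Constant depth circuits]\label{thm:main}
Fix $d,k\in\mathbb{N}$ and $\varepsilon>0$. Given a depth $k$ circuit over $\Q$ with size $s$, degree $D$ and bit-complexity $t$, one can deterministically find all its irreducible factors of degree at most $d$, and their multiplicities, in time $(sDt)^{O((sDt)^{\varepsilon})}$.
\end{theorem}

\begin{theorem}[Sparse polynomials]\label{thm:sparse}
Fix $d\in\mathbb{N}$. For a polynomial over $\Q$ with $s$ monomials, degree $D$ and bit-complexity $t$, the same task can be done deterministically in time $(sDt)^{O(\log (sDt))}$.
\end{theorem}

The use of PIT in Theorem~\ref{thm:main} cannot be avoided (cf.\ \cite{SV10}): a fresh variable $y$ is a factor of $f(\vx)+y$ exactly when $f=0$.

\subsection{Proof Overview}

Shift the input so that it has a nonzero constant term, and call the result $F$. Every divisor of $F$ can then be scaled to have constant term $1$.

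\paragraph{Listing the candidates:} Suppose that $g=1+2x_1+3x_2$ divides $F$. Then $g(10y,100y)=1+320y$ divides $F(10y,100y)$. Its value at $y=1$ is $321$, whose digits are the coefficients of $g$.

In general we substitute $x_i=B^{w_i}y$, where $B$ is large and the weights $w_i$ separate the monomials of degree at most $d$. A divisor of degree at most $d$ may split on this line, and may share roots with its cofactor. However, it splits into at most $d$ pieces, so we can try all $D^{O(d)}$ ways of choosing them.

\paragraph{Multiplicities and irreducibility:} For a candidate $g$, we have $g^e\mid F$ exactly when the power series $F/g^e$ is a polynomial, and this is one identity test. The surviving candidates are \emph{all} the nonconstant divisors of degree at most $d$. Hence a survivor is reducible exactly when it is a product of two survivors.

\paragraph{Sparse polynomials:} The algorithm stays the same. A dimension count shows that if $g^e\nmid F$, then this remains so after setting all but some $O(\log s)$ variables to zero. The identity tests can therefore be done by brute force.

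\paragraph{Origins of the ideas:} Listing and then pruning is the plan of \cite{KRS24,DST24}. Weights that separate monomials go back to Kronecker, and appear in \cite{KS01,DST24}. Guessing the few pieces into which a factor splits is used in \cite{BSV20}, and normalizing the constant term is used in \cite{CS26}. Reading a polynomial from the digits of one value is an old device, found for example in the gcd heuristic of \cite{CGG89}. Our contribution is the combination in Section~\ref{sec:candidates}, which replaces the lifting and irreducibility arguments of the earlier proofs.

The divisibility tests in Section~\ref{sec:factors} follow Forbes \cite{For15}, who builds on Strassen's elimination of divisions \cite{Str73} and Kayal's shifted partial derivatives \cite{Kay12}. We prove what we need of them. In the sparse case we shorten Forbes' argument by applying it directly to $F/g^e$, so that no hitting set for an auxiliary circuit class is needed.

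\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the two imported algorithms. Section~\ref{sec:candidates} computes the candidates. Section~\ref{sec:factors} prunes them and proves both theorems. Section~\ref{sec:open} has two questions.

\section{Notation and preliminaries}\label{sec:prelim}

\begin{enumerate}\itemsep0pt
\item We write $\vx=(x_1,\dots,x_n)$ and $\vx^{\valpha}=\prod_i x_i^{\alpha_i}$. The set of exponent vectors of degree at most $d$ is $E$, so $|E|\le (n+1)^d$. We assume $d,D\geq 1$.
\item $\|F\|_1$ is the sum of the absolute values of the coefficients of $F$. For a power series $Q$, the sum of its terms of degree at most $D$ is $\Hom_{\le D}[Q]$.
\item The \emph{bit-complexity} of a circuit is its size (gates and wires) plus the total bit length of the numerators and denominators of its scalars.
\item We put $N=sDt$. Unused variables are dropped, so $n\le N$. Constants hidden in $O(\cdot)$ and $\poly(\cdot)$ may depend on $d$, $k$ and $\varepsilon$.
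\end{enumerate}

A circuit of constant depth unfolds into a formula of the same depth with polynomial overhead, and a sparse polynomial is a formula of depth two. So in both theorems we may take the input to be a constant depth formula of bit-complexity $\poly(N)$. We use $D$ only as an upper bound on the degree. If it is not supplied, the size of this formula will do.

\subsection{Two routine observations}

The proofs, a few lines each, are in Appendix~\ref{sec:deferred}.

\begin{observation}[Clearing denominators]\label{obs:bits}
Let $f$ be computed by a formula of bit-complexity $b$, and let $q$ be the product of the denominators of all its scalars. Then $qf\in\Z[\vx]$ and $\|qf\|_1\le 4^b$. If the formula has at most one variable, the coefficients of $f$ can be computed in time $\poly(b)$.
\end{observation}

\begin{observation}[Separating weights]\label{obs:weights}
In time $\poly(n)$ one can find positive integers $w_1,\dots,w_n\le |E|^2$ such that the numbers $\vw\cdot\valpha$, for $\valpha\in E$, are distinct.
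\end{observation}

\subsection{Univariate factorization and identity testing}

\begin{theorem}[\cite{LLL82}]\label{thm:lll}
A nonzero polynomial in $\Q[y]$, given by the list of all its coefficients, can be factored into irreducibles in deterministic polynomial time.
\end{theorem}

\begin{theorem}[{\cite[Corollary 6]{LST21}}]\label{thm:lst}
Fix $\Delta\in\mathbb{N}$ and $\delta>0$. Whether a formula over $\Q$ of depth $\Delta$ and bit-complexity $b$ computes the zero polynomial can be decided deterministically in time $b^{O(b^{\delta})}$.
\end{theorem}

In \cite{LST21} the size is assumed to be polynomial in the number of variables. Padding with unused variables until there are $b$ of them gives the form above.

\section{Computing candidate low-degree factors}\label{sec:candidates}

In this section, $F\in\Z[\vx]$ has degree at most $D$ and constant term $c\ne0$, and $M\ge\|F\|_1$ is an integer. Recall that for odd $B\geq 3$, every integer has a unique expansion $\sum_{j\geq 0} z_jB^j$ with integer digits $|z_j|<B/2$, all but finitely many of them zero. The digits are found by repeated division.

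\medskip
\begin{algorithm}[H]
\caption{Listing candidate divisors of degree at most $d$}\label{alg:candidates}
\DontPrintSemicolon
\KwIn{A formula for $F$, and the bound $M$.}
\KwOut{A set $L$ of nonconstant polynomials of degree at most $d$ with constant term $1$.}
Set $L=\emptyset$, $B=2(M+1)^{d+1}+1$ and $\vv=(B^{w_1},\dots,B^{w_n})$, with $\vw$ from Observation~\ref{obs:weights}.\;
Factor $F(y\vv)=c\cdot u_1(y)\cdots u_r(y)$, where the $u_i\in\Q[y]$ are irreducible, not necessarily distinct, and $u_i(0)=1$.\;
\ForEach{$I\subseteq[r]$ with $|I|\le d$ such that $z=c\prod_{i\in I}u_i(1)$ is an integer}{
  Write $z=\sum_j z_jB^j$ with integer digits $|z_j|<B/2$.\;
  Set $g_I=c^{-1}\sum_{\valpha\in E} z_{\vw\cdot\valpha}\,\vx^{\valpha}$.\;
  Add $g_I$ to $L$ if it is nonconstant and $g_I(\vzero)=1$.\;
}
\Return{$L$}
\end{algorithm}
\medskip

The choice of $B$ comes from the following standard estimate, which we prove in Section~\ref{sec:height}.

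\begin{lemma}[Coefficients of a divisor]\label{lem:height}
If $g\in\Q[\vx]$ divides $F$, $\deg g\le d$ and $g(\vzero)=1$, then the coefficients of $cg$ are integers of absolute value at most $(M+1)^{d+1}$.
\end{lemma}

\subsection{Proof of correctness}

\begin{lemma}[Correctness of Algorithm~\ref{alg:candidates}]\label{lem:candidates}
The set $L$ contains every divisor $g$ of $F$ with $1\le \deg g\le d$ and $g(\vzero)=1$.
\end{lemma}

\begin{proof}
The polynomial $F(y\vv)$ has constant term $c\neq0$, so it has a factorization of the stated form. Its divisor $g(y\vv)$ has constant term $1$ and degree at most $d$. By unique factorization, $g(y\vv)=\prod_{i\in I}u_i(y)$ for some $I$ with $|I|\le d$. Write $g=\sum_{\valpha\in E}g_{\valpha}\vx^{\valpha}$ and set $y=1$. For this $I$ we get
\[
z=c\cdot g(\vv)=\sum_{\valpha\in E}(c\,g_{\valpha})\,B^{\vw\cdot\valpha}.
\]
The exponents $\vw\cdot\valpha$ are distinct, and by Lemma~\ref{lem:height} the $c\,g_{\valpha}$ are integers of absolute value less than $B/2$. So $z$ is an integer, its digits satisfy $z_{\vw\cdot\valpha}=c\,g_{\valpha}$, and $g_I=g$.
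\end{proof}

\subsection{Running time analysis}

\begin{lemma}[Running time of Algorithm~\ref{alg:candidates}]\label{lem:time1}
On a formula of bit-complexity $b$, the algorithm takes time $\poly(b,n,D,\log (M+1))$.
\end{lemma}

\begin{proof}
Each entry of $\vv$ has $O(|E|^2\log B)$ bits. Hence $F(y\vv)$ can be expanded (Observation~\ref{obs:bits}) and factored (Theorem~\ref{thm:lll}) in polynomial time. As $r\le D$, there are at most $(D+1)^d$ sets $I$. Each needs polynomially many operations on numbers of polynomial length.
\end{proof}

\subsection{Proof of the coefficient bound}\label{sec:height}

\begin{proof}[Proof of Lemma~\ref{lem:height}]
By Gauss' lemma, $F=GH$ with $G,H\in\Z[\vx]$ and $G$ a scalar multiple of $g$. Then $G=G(\vzero)g$, and so $cg=H(\vzero)G\in\Z[\vx]$.

Let $\vzeta\in\mathbb{C}^n$ have all entries of modulus $1$. If $|y|<1/M$, then $|F(y\vzeta)-c|\le M|y|<1\le|c|$, and so $F(y\vzeta)\ne0$. Therefore $g(y\vzeta)$ is a product of at most $d$ factors $1-y/\rho$ with $|\rho|\ge 1/M$. Setting $y=1$ gives $|g(\vzeta)|\le(M+1)^d$. The coefficient of $\vx^{\valpha}$ in $g$ is the average of $g(\vzeta)\vzeta^{-\valpha}$ over all such $\vzeta$, so it obeys the same bound. Finally, $|c|\le M$.
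\end{proof}

\section{Computing the factors and their multiplicities}\label{sec:factors}

In this section, $\deg F\le D$, $\deg g\le d$, $g(\vzero)=1$ and $1\le e\le D$. Then $F/g^e$ is a formal power series, and we define
\[
R_{g,e}=F-g^e\cdot\Hom_{\le D}\left[F/g^e\right].
\]
This is a polynomial of degree at most $(d+1)D$.

\begin{lemma}[Divisibility as an identity, after \cite{Str73,For15}]\label{lem:div}
We have $g^e\mid F$ if and only if $R_{g,e}=0$. Given $g$ and a constant depth formula for $F$, a constant depth formula for $R_{g,e}$ can be built in time polynomial in $D$ and the input length.
\end{lemma}

\begin{proof}
If $g^e\mid F$, then $F/g^e$ is a polynomial of degree at most $D$, so $R_{g,e}=0$. The converse is immediate.

Since $1-g^e$ has no constant term, $F/g^e$ agrees up to degree $D$ with
\[
W=F\cdot\sum_{i=0}^{D}(1-g^e)^i ,
\]
which has degree at most $K=D+dD^2$. Solve a Vandermonde system to find $\lambda_0,\dots,\lambda_K\in\Q$ such that $\sum_j\lambda_j j^i$ is $1$ for $0\le i\le D$ and is $0$ for $D<i\le K$. Then $R_{g,e}=F-g^e\sum_j\lambda_jW(j\vx)$. With $g$ written as a sum of monomials, this is the required formula.
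\end{proof}

The next lemma is needed only for Theorem~\ref{thm:sparse}, and is proved in Section~\ref{sec:support}.

\begin{lemma}[Witnesses of small support, after \cite{For15}]\label{lem:support}
Suppose that $F(\vx)=f(\vx+\va)$, where $f$ has at most $s$ monomials and no entry of $\va$ is zero. Let $\kappa=\lceil\log_2((d+1)s)\rceil$. If $g^e\nmid F$, then $R_{g,e}$ is nonzero at some point of $\{0,\dots,(d+1)D\}^n$ with at most $6(d+1)\kappa+1$ nonzero entries.
\end{lemma}

Here is the complete algorithm.

\medskip
\begin{algorithm}[H]
\caption{Finding the irreducible factors of degree at most $d$, with multiplicities}\label{alg:main}
\DontPrintSemicolon
\KwIn{A constant depth formula for a polynomial $f$ of degree at most $D$.}
If $f=0$, report this and stop. Otherwise, for $i=1,\dots,n$, choose $a_i\in\{1,\dots,D+1\}$ such that $f(a_1,\dots,a_i,x_{i+1},\dots,x_n)\neq0$.\label{line:point}\;
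Apply Observation~\ref{obs:bits} to $f(\vx+\va)$ to get $F=q\cdot f(\vx+\va)\in\Z[\vx]$ and $M\geq\|F\|_1$.\;
Run Algorithm~\ref{alg:candidates} on $F$ and $M$ to get $L$.\;
For each $g\in L$, let $e(g)$ be the number of $e\in[D]$ with $R_{g,e}=0$.\label{line:mult}\;
Set $L'=\{g\in L: e(g)\ge1\}$.\;
Output $(g(\vx-\va),e(g))$ for each $g\in L'$ that is not a product of two, possibly equal, members of $L'$.\;
\end{algorithm}

\begin{lemma}[Correctness of Algorithm~\ref{alg:main}]\label{lem:correct}
For $f\neq0$, the output consists of the irreducible factors of $f$ of degree at most $d$, each listed once with its multiplicity.
\end{lemma}

\begin{proof}
A nonzero polynomial of degree at most $D$ vanishes identically under at most $D$ substitutions for $x_i$. So line~\ref{line:point} succeeds, and $F(\vzero)\ne0$.

A nonconstant $g$ has multiplicity at most $D$ in $F$, so by Lemma~\ref{lem:div} this multiplicity is $e(g)$. By Lemma~\ref{lem:candidates}, $L'$ is therefore the set of all nonconstant divisors of $F$ with degree at most $d$ and constant term $1$. A reducible member of $L'$ is a product of two nonconstant polynomials with constant term $1$, and both lie in $L'$. Thus the last line keeps exactly the irreducible members. Shifting back by $\va$ preserves degrees, irreducibility and multiplicities.
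\end{proof}

\begin{lemma}[Running time of Algorithm~\ref{alg:main}]\label{lem:time2}
The algorithm can be implemented in time $N^{O(N^{\varepsilon})}$ for constant depth circuits, and in time $N^{O(\log N)}$ for sparse polynomials.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:bits} and Lemma~\ref{lem:time1}, $L$ is computed from $\va$ in time $\poly(N)$. Its members have constant degree, so they can be multiplied and shifted in polynomial time. It remains to perform the $\poly(N)$ identity tests in lines~\ref{line:point} and~\ref{line:mult}. By Lemma~\ref{lem:div}, these are on constant depth formulas of bit-complexity at most $N^C$, where $C$ depends only on $d$ and $k$. Theorem~\ref{thm:lst} with $\delta=\varepsilon/C$ gives the first bound.

If $f$ is sparse, the tests in line~\ref{line:point} are done by collecting like terms. For line~\ref{line:mult}, we apply Lemma~\ref{lem:support} to $qf$, and evaluate the formula for $R_{g,e}$ at the $N^{O(\log N)}$ points described there.
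\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:sparse} follow from Lemmas~\ref{lem:correct} and~\ref{lem:time2}.

\subsection{Proof of the small support lemma}\label{sec:support}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
Set variables to zero, one at a time, for as long as this can be done while keeping $g^e\nmid F$. We keep the names $F$ and $g$ for the results. Setting variables to zero commutes with the definition of $R_{g,e}$. So by Lemma~\ref{lem:div}, $R_{g,e}$ is still nonzero, and hence is nonzero somewhere on the grid $\{0,\dots,(d+1)D\}$ in the remaining variables. It suffices to bound the number of these variables.

The series $Q=F/g^e$ is not a polynomial, so some variable occurs in it with an exponent $j>D$. Call this variable $y$, and the other remaining variables $x_1,\dots,x_m$. Let $P\in\Q[[x_1,\dots,x_m]]$ be the coefficient of $y^j$ in $Q$, so that $P\ne0$. By our stopping rule, setting any $x_i$ to zero turns $Q$ into a polynomial of degree at most $D$, and so turns $P$ into zero. Thus every monomial of $P$ is divisible by $x_1\cdots x_m$.

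We show that $m\le6(d+1)\kappa$, and may assume $m\ge\kappa$. Let $\theta_i=(x_i+a_i)\,\partial/\partial x_i$ and $\theta_T=\prod_{i\in T}\theta_i$. For $\ell\ge0$, consider the series
\begin{equation}\label{eq:family}
\vx^{\valpha}\cdot\theta_TP,
\end{equation}
where $T\subseteq[m]$ has size $\kappa$, and $\vx^{\valpha}$ is a monomial of degree at most $\ell$ in the variables $x_i$ with $i\in[m]\setminus T$. Write $A(r,\ell)=\binom{r+\ell}{r}$ for the number of monomials of degree at most $\ell$ in $r$ variables.

\smallskip
\emph{The series \eqref{eq:family} are linearly independent.} Order monomials by degree, breaking ties lexicographically. If the least monomial of a series is divisible by $x_i$, then applying $\theta_i$ divides the least monomial by $x_i$. Indeed, the part $a_i\,\partial/\partial x_i$ does so because $a_i\ne0$, and the part $x_i\,\partial/\partial x_i$ creates no new monomials. So if $\vx^{\vbeta}$ is the least monomial of $P$, then that of \eqref{eq:family} is $\vx^{\vbeta+\valpha}/\prod_{i\in T}x_i$. These monomials are distinct for distinct pairs $(T,\valpha)$, because $\valpha$ vanishes on $T$.

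\smallskip
\emph{They span a space of dimension at most $s\cdot A(m+1,\ell+d\kappa)$.} The polynomial $F$ is a linear combination of at most $s$ shifted monomials $\mu$, each satisfying $\theta_i\mu=\gamma\mu$ for a scalar $\gamma=\gamma(i,\mu)$. The derivation $\theta_i$ does not raise degrees, and for any polynomial $p$ and integer $h$,
\[
\theta_i\left(\frac{\mu\,p}{g^{h}}\right)=\frac{\mu\cdot(\gamma\,p\,g+g\,\theta_ip-h\,p\,\theta_ig)}{g^{h+1}} .
\]
The bracket has degree at most $\deg p+d$. Hence every $\vx^{\valpha}\theta_TQ$ lies in the span of the series $\mu\,p/g^{e+\kappa}$, where $p$ is a monomial of degree at most $\ell+d\kappa$ in $x_1,\dots,x_m,y$. Taking the coefficient of $y^j$ is a linear map that sends $\vx^{\valpha}\theta_TQ$ to \eqref{eq:family}, which proves the bound.

\smallskip
Together, the two claims give
\[
\binom{m}{\kappa}A(m-\kappa,\ell)\le s\cdot A(m+1,\ell+d\kappa)\qquad\text{for all }\ell\ge0 .
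\]
Multiply by $\xi^{\ell}$, where $\xi=d/(d+1)$, and sum over $\ell$. Since $\sum_{\ell\ge0}A(r,\ell)\xi^{\ell}=(d+1)^{r+1}$ and $\xi^{-d}<3$, we get
\[
\binom{m}{\kappa}(d+1)^{m-\kappa+1}\le s\cdot 3^{\kappa}(d+1)^{m+2}.
\]
As $(d+1)s\le2^{\kappa}$, this yields $(m/\kappa)^{\kappa}\le\binom{m}{\kappa}\le(6(d+1))^{\kappa}$. So $m\le6(d+1)\kappa$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item For sparse inputs, only line~\ref{line:mult} of Algorithm~\ref{alg:main} takes superpolynomial time. Can one test in deterministic polynomial time whether a constant degree polynomial divides a sparse one? This is stated as open in \cite{DST24}, even for quadratic divisors.
\item Algorithm~\ref{alg:candidates} relies on a divisor splitting into few pieces on a line. Can reading digits also find sparse factors of large degree, where trying all sets of pieces is too slow?
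\end{itemize}

\begin{thebibliography}{BKRRSS26}\small\itemsep0pt

\bibitem[AW24]{AW24} R.~Andrews and A.~Wigderson. Constant-depth arithmetic circuits for linear algebra problems. \emph{FOCS}, 2024. arXiv:2404.10839.

\bibitem[BKRRSS25]{BKRRSS25} S.~Bhattacharjee, M.~Kumar, S.~S.~Rai, V.~Ramanathan, R.~Saptharishi and S.~Saraf. Closure under factorization from a result of Furstenberg. arXiv:2506.23214, 2025.

\bibitem[BKRRSS26]{BKRRSS26} S.~Bhattacharjee, M.~Kumar, S.~S.~Rai, V.~Ramanathan, R.~Saptharishi and S.~Saraf. Deterministic factorization of constant depth circuits from whitebox PIT. arXiv:2611.09035, 2026.

\bibitem[BKRS26]{BKRS26} S.~Bhattacharjee, R.~Kothary, S.~S.~Rai and S.~Saraf. Deterministic algorithms for low individual degree factors of sparse polynomials. arXiv:2606.27293, 2026.

\bibitem[BKRSS25]{BKRSS25} S.~Bhattacharjee, M.~Kumar, V.~Ramanathan, R.~Saptharishi and S.~Saraf. Deterministic factorization of constant-depth algebraic circuits in subexponential time. arXiv:2504.08063, 2025.

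\bibitem[BSV20]{BSV20} V.~Bhargava, S.~Saraf and I.~Volkovich. Deterministic factorization of sparse polynomials with bounded individual degree. \emph{J.~ACM} 67, 2020. arXiv:1808.06655.

\bibitem[CGG89]{CGG89} B.~W.~Char, K.~O.~Geddes and G.~H.~Gonnet. GCDHEU: Heuristic polynomial GCD algorithm based on integer GCD computation. \emph{J.~Symbolic Comput.} 7, 1989.

\bibitem[CS26]{CS26} A.~Chuyoon and A.~Shpilka. On factorization of sparse polynomials of bounded individual degree. \emph{CCC}, 2026. arXiv:2603.07589.

\bibitem[DST24]{DST24} P.~Dutta, A.~Sinhababu and T.~Thierauf. Derandomizing multivariate polynomial factoring for low degree factors. \emph{APPROX/RANDOM}, 2024. arXiv:2411.17330.

\bibitem[For15]{For15} M.~A.~Forbes. Deterministic divisibility testing via shifted partial derivatives. \emph{FOCS}, 2015.

\bibitem[Kal89]{Kal89} E.~Kaltofen. Factorization of polynomials given by straight-line programs. In \emph{Randomness and Computation}, JAI Press, 1989.

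\bibitem[Kay12]{Kay12} N.~Kayal. An exponential lower bound for the sum of powers of bounded degree polynomials. ECCC TR12-081, 2012.

\bibitem[KRS24]{KRS24} M.~Kumar, V.~Ramanathan and R.~Saptharishi. Deterministic algorithms for low degree factors of constant depth circuits. \emph{SODA}, 2024. arXiv:2309.09701.

\bibitem[KRSV24]{KRSV24} M.~Kumar, V.~Ramanathan, R.~Saptharishi and B.~L.~Volk. Towards deterministic algorithms for constant-depth factors of constant-depth circuits. arXiv:2403.01965, 2024.

\bibitem[KS01]{KS01} A.~Klivans and D.~Spielman. Randomness efficient identity testing of multivariate polynomials. \emph{STOC}, 2001.

\bibitem[KSS15]{KSS15} S.~Kopparty, S.~Saraf and A.~Shpilka. Equivalence of polynomial identity testing and polynomial factorization. \emph{Comput.\ Complexity} 24, 2015.

\bibitem[KT90]{KT90} E.~Kaltofen and B.~Trager. Computing with polynomials given by black boxes for their evaluations. \emph{J.~Symbolic Comput.} 9, 1990.

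\bibitem[LLL82]{LLL82} A.~K.~Lenstra, H.~W.~Lenstra, Jr.\ and L.~Lov\'asz. Factoring polynomials with rational coefficients. \emph{Math.\ Ann.} 261, 1982.

\bibitem[LST21]{LST21} N.~Limaye, S.~Srinivasan and S.~Tavenas. Superpolynomial lower bounds against low-depth algebraic circuits. \emph{FOCS}, 2021.

\bibitem[Str73]{Str73} V.~Strassen. Vermeidung von Divisionen. \emph{J.~Reine Angew.\ Math.} 264, 1973.

\bibitem[SV10]{SV10} A.~Shpilka and I.~Volkovich. On the relation between polynomial identity testing and finding variable disjoint factors. \emph{ICALP}, 2010.

\end{thebibliography}

\appendix

\section{Deferred proofs}\label{sec:deferred}

\begin{proof}[Proof of Observation~\ref{obs:bits}]
Multiply the formula out. Each term arises from a subtree that takes one child of each of its sum gates and all children of each of its product gates. So there are at most $2^b$ terms, and each uses every occurrence of a scalar at most once. After multiplication by $q$, the coefficient of a term is the product of the numerators of the scalars it uses and the denominators of the others. This is an integer of absolute value at most $2^b$, which proves the first claim.

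The same bounds hold for every subformula and for the partial sums and products at a gate. Moreover, $q\le2^b$ and all degrees are at most $b$. So a univariate formula can be expanded gate by gate in time $\poly(b)$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:weights}]
Choose $w_1,w_2,\dots$ in order. Suppose that $\valpha\ne\valpha'$ in $E$ last differ in coordinate $i$. Once $w_1,\dots,w_{i-1}$ are fixed, the requirement $\vw\cdot\valpha\ne\vw\cdot\valpha'$ excludes at most one value of $w_i$, and does not involve the later weights. There are fewer than $|E|^2$ pairs, so some value in $\{1,\dots,|E|^2\}$ is always available.
\end{proof}

\end{document}
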